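\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Spanning Tree Approach to the Dynamical Exponent of
Self-Organized Critical Avalanches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The duration of avalanches in the three-dimensional Bak-Tang-Wiesenfeld
model is studied without perturbation theory and with multiple topplings
included. It is proved that avalanches of radius $R$ lasting less than
$R^{\beta-\epsilon}$ are rarer than any power of $R$, where
$\beta\approx1.624$ is the growth exponent of the loop-erased random walk.
It is also proved that the duration $R^{\beta+o(1)}$ is attained with
power-law probability. The dynamical exponent, defined by the cutoff
$t^{1/z}$ on the radius of avalanches of duration at most $t$, is therefore
exactly $z=\beta$. The same law holds for a typical large avalanche if the
radius distribution has its conjectured exponent, which remains open.
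\end{abstract}

\maketitle

Slowly driven systems with threshold dynamics can relax through avalanches
of all sizes, a behavior known as self-organized criticality \cite{btw}.
A basic characteristic of this state is the dynamical exponent $z$, which
connects the duration $T$ of an avalanche with its radius $R$ through
$T\sim R^z$.

Several estimates of $z$ have been proposed. Zhang \cite{zhang} obtained
$z=(d+2)/3$ from a scaling argument. D\'{\i}az-Guilera \cite{dg} applied the
dynamic renormalization group to coarse-grained versions of the Zhang and
Bak-Tang-Wiesenfeld (BTW) models. His one-loop results, extrapolated in the
number of couplings, came close to Zhang's value (see also \cite{cdg}), and
so did simulations in $d=3$ \cite{lu}. Another approach starts from the
correspondence between sandpiles and spanning trees \cite{md}. An avalanche
can be split into waves \cite{ikp}, and an isolated wave spreads along the
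branches of a tree. Its dynamical exponent is then the growth exponent
$\beta$ of the loop-erased random walk \cite{md,klgp}. In $d=3$ this exponent
exists \cite{shi} and satisfies $3/2\le\beta\le5/3$ \cite{cai,lawler}.
Simulations give $\beta=1.62400(5)$ \cite{wilson10}, in agreement with
high-order field theory \cite{kw}. It has been argued that $z=\beta$ for
complete avalanches if multiple topplings can be neglected \cite{klgp,ad}.

Rigorous results in $d=3$ concern the radius and size of avalanches
\cite{bhj,lls} and the tree that carries a single wave \cite{lls}. For the
duration of a complete avalanche we know of no published lower bound beyond
$T\ge R$. The difficulty is that the waves overlap in time. A later wave can
feed the front of an earlier one and open shortcuts, and the joint law of
the waves is unknown.

In this paper we determine $z$ for the BTW automaton in $d=3$, as the
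exponent of the largest radius that can be covered in a given time. We bound
the duration from below by a burning time of the {\em final} configuration,
which is stationary however many waves have occurred. We then show that
every large avalanche contains a region that burns slowly. Finally, we
construct large avalanches in the bulk that consist of a single wave and
attain the bound.

We begin with the model, which is model B of Ref.~\cite{dg}. A site of the
cubic lattice whose energy reaches $E_c$ passes $E_c/6$ to each neighbor.
In units of $E_c/6$, topplings change only the integer part $\eta$ of the
energy, and an input of at most one unit raises $\eta$ by $0$ or $1$
\cite{gab}. It therefore suffices to add one grain at the origin $o$ to a
stable configuration $\eta\in\{0,\dots,5\}^{\mathbb Z^3}$. At each time step,
every site with at least six grains topples once and sends one grain to each
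neighbor. Let $T$ be the number of steps, $A$ the set of sites that topple,
$R=\max_{x\in A}|x|$, and $N$ the number of topplings at $o$. Here $|x|$ is
the maximum norm, and $B(x,s)$ will denote the cube of radius $s$ centered at
$x$. The stationary measure $P$ is the limit of the stationary measures
$P_V$ on cubes $V$ with open boundaries \cite{aj}. Under $P$, avalanches are
finite with probability one \cite{jr}.

Our main result is that, for every $\epsilon>0$ and every $K$, as
$r\to\infty$,
\begin{subequations}\label{main}
\begin{align}
P(R\ge r,\ T\le R^{\beta-\epsilon})&=O(r^{-K}),\label{ma}\\
P(R\ge r,\ T\ge NR^{\beta+\epsilon})&=O(r^{-K}),\label{mb}\\
P(N=1,\ r\le R\le r^{1+\epsilon})&\ge c_\epsilon\,r^{-5-4\epsilon}.\label{mc}
\end{align}
\end{subequations}
The central statement is (\ref{ma}), which puts no restriction on the number
of topplings. To extract $z$ we use the moment method \cite{dst}, with a
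cutoff in time in place of the system size. We will deduce from
(\ref{main}) that for all $p\ge1$
\begin{equation}
t^{(p-5)/\beta-o(1)}\le\langle R^p\,\mathbf 1_{T\le t}\rangle
\le t^{(p-1)/\beta+o(1)}.\label{mom}
\end{equation}
The high moments thus have the cutoff $t^{1/z}$ with $z=\beta$.

The proof uses the following four groups of published results, together with
standard random walk estimates \cite{ll}. Constants $c,C>0$ may change from
line to line.

(i) On a finite connected graph $G$ with a sink, a stable configuration is
recurrent if and only if it passes the burning test. The sink is burnt first,
a site may burn when its height is at least its number of unburnt neighbors,
and every site must burn eventually. The number of recurrent configurations
equals the number $\kappa(G)$ of spanning trees. The stationary measure is
uniform on them, and it is preserved by adding a grain at a given site and
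relaxing \cite{dhar,md}. For the cube $V$, the sink is the whole exterior.

(ii) A wave consists of one toppling of $o$ followed by all topplings that are
possible elsewhere. An avalanche has $N$ waves, and no site topples twice in
a wave. The pairs ($\eta$, index of a wave) are mapped injectively to
spanning forests of $V$ with two trees, rooted at $o$ and at the sink. The
tree of $o$ spans the wave, and the wave, run by itself in parallel, lasts one
step more than the height of this tree \cite{ikp,jr,bhj}. Give each forest
the {\em weight} $1/\kappa(V)$. The mean number of waves with a given
property is then at most the weight of the corresponding forests. The forests
in which the tree of $o$ spans a given set $W$ have total weight
\begin{equation}
m_V(W)=\kappa(W)\,\kappa(V\setminus W)/\kappa(V),
\end{equation}
where $V\setminus W$ keeps the sink but not the edges to $W$. As
$V\uparrow\mathbb Z^3$ these weights have a translation invariant limit
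$m(W)$, and
\begin{equation}
\sum_{W\ni o,x}m_V(W)\le g(x),\qquad
\sum_{W\ni o,x}m(W)=g(x)\asymp\frac1{1+|x|},\label{green}
\end{equation}
where the sets $W$ are finite and $g$ is the lattice Green function
\cite{jr,bhj}.

(iii) A uniform spanning tree can be generated by Wilson's algorithm, which
runs random walks from the sites in any order, stops each on the current tree
and erases its loops. If the steps are read from independent stacks of arrows
attached to the sites, the result does not depend on the order
\cite{wilson96}. In particular the branch $\gamma_x$ from $x$ to the sink is a
loop-erased walk. Given an initial part of $\gamma_x$, the rest is the loop
erasure of a walk conditioned to reach the sink before returning to that part
\cite{ll}. We call $x$ a descendant of $v$ if $v\in\gamma_x$.

(iv) Let $\gamma_x$ be the infinite loop-erased walk, and let $\lambda_x(s)$
be the number of steps it takes to leave $B(x,s)$. For every $\delta>0$ and
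$K$ \cite{shi,achs},
\begin{equation}
s^{\beta-\delta}\le\lambda_x(s)\le s^{\beta+\delta}
\quad\text{with probability }1-O(s^{-K}).\label{len}
\end{equation}
Moreover, for each $M$ there is $a\in(0,1]$ such that the following holds for
$1<s<s'$ with probability at least $1-C(s/s')^M$ \cite{kozma,ss}. An
independent random walk from any $y\in B(x,s)$ satisfies
\begin{equation}
\text{Prob}\,[\text{it leaves }B(x,s')\text{ before hitting }\gamma_x]
\le C(s/s')^a.\label{hit}
\end{equation}

From now on $0<\delta<1/100$ is fixed, $r$ is large, and radii are rounded
down. We call an event {\em negligible} if, for every $K$, its probability is
$O(r^{-K})$ for all sufficiently large $V$, where the required size of $V$
may depend on $r$ and $K$. A union of polynomially many negligible events is
negligible. The events in (iv) depend on a bounded part of the branch, so
those estimates also hold in large $V$. Likewise, events concerning
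avalanches with $R<2r$ depend on finitely many heights, so bounds for $P_V$
pass to $P$.

Our starting point is a pair of deterministic inequalities. Let $\eta'$ be the
configuration after the avalanche. For a finite set $D$, let $b(D)$ be the
number of rounds needed to burn $D$ in $\eta'$, when the complement of $D$ is
burnt from the start and all burnable sites burn in each round. Then
\begin{equation}
\max_{D\subset A}b(D)\ \le\ T\ \le\ \sum_{k=1}^N T_k,\label{sand}
\end{equation}
where $T_k$ is the duration of the $k$th wave run by itself.

The left inequality is a timed version of the usual argument for the absence
of forbidden subconfigurations \cite{dhar}. Let $t(x)$ be the step at which
$x\in A$ topples for the last time. The site $x$ keeps at least one grain from
every neighbor $y$ with $t(y)\ge t(x)$, so
\[
\eta'(x)\ge\#\{y\in D:\ y\text{ is a neighbor of }x,\ t(y)\ge t(x)\}.
\]
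By induction, each $x\in D$ is burnt by round $t(x)\le T$.

For the right inequality, compare the parallel dynamics with the waves run
one after another. We claim that at every time each site has toppled at least
as often in the former. Indeed, if the two counts agree at a site that topples
in the latter, this site has received at least as many grains in the former
and topples there too. The total counts are equal by the Abelian property,
and the inequality follows.

To estimate $b(D)$ we need the bijection of Majumdar and Dhar \cite{md} with a
flexible order of burning. Variants of this kind were used in \cite{gj}.
Burn the sink in round $0$. In each later round, declare a set of sites
{\em allowed}, by a rule that depends only on which sites burnt in each of the
previous rounds, and burn the allowed sites that are burnable. We require that
all sites are allowed from some round on.

Suppose that $x$ burns in round $t$, and that $t'$ is the last earlier round
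in which it was allowed ($t'=0$ if there is none). Given the history, the
number of possible heights of $x$ equals the number of edges from $x$ to sites
burnt in rounds $t',\dots,t-1$. Match these heights and edges in a fixed
order, and let the selected edge lead to the parent of $x$. This defines a
spanning tree with the property that
\begin{equation}
\text{each site burns in its first allowed round after its parent has burnt.}
\label{rule}
\end{equation}
The history, and then the heights, can be recovered from the tree by
(\ref{rule}). The map is therefore injective, and by (i) it is bijective. For
every such rule, a stationary configuration yields a uniform spanning tree.

We next establish two properties of this tree. Call it {\em regular} if, for
all integers $s$ with $r^{1/2}\le s\le10r$:

a) $r^{-\delta}s^\beta\le\lambda_x(s)\le r^\delta s^\beta$ for every
$x\in B(o,10r)$;

b) whenever $s\le r$ and a site $v\in B(o,5r)$ has a descendant at distance
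greater than $s$, there is a cube of radius $sr^{-\delta}$ whose sites all
descend from $v$, by paths that stay in $B(v,2s+1)$.

We claim that irregular trees are negligible. Property a) follows from
(\ref{len}) and a union bound. For b), follow the branch of the distant
descendant towards $v$, and let $x$ be its last site at distance $s+1$ from
$v$. Let $\omega$ be the part of $\gamma_x$ up to its first site outside
$B(x,s)$. It ends at $v$ or earlier. It is thus enough to prove, for fixed $x$
and $s$ and outside a negligible event, that there is a cube of radius
$\sigma=sr^{-\delta}$ whose branches stay in $B(x,s)$ until they meet $\omega$.
We use a net argument like those in \cite{achs,lls}, repeated at several
places along $\omega$.

Fix $K$, and let $n$ be a large even constant. For $j=1,\dots,n$, let $x_j$ be
the first site of $\omega$ at distance $j\lfloor s/2n\rfloor$ from $x$. The
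cells $C_j=B(x_j,sr^{-\delta/2})$ lie in $B(x,s)$ and are at least $s/4n$
apart.

First, the part of $\gamma_x$ after $\omega$ visits few cells. A random walk
in one cell reaches another with probability at most $Cn^2r^{-\delta/2}$. The
condition of not returning to $\omega$ has probability at least $c/s$, since
the walk can move a distance $3s$ away from the face of $B(x,s)$ and then
escape. By (iii),
\begin{equation}
\text{Prob}\,[\text{the later part visits at least }n/2\text{ cells}]
\le Cs\,(Cn^2r^{-\delta/2})^{n/2-1}.\label{later}
\end{equation}

Second, apply (\ref{hit}) with $M=2(K+4)/\delta$ to the branches of all sites
in $B(o,11r)$. Since $\gamma_{x_j}\subset\gamma_x$, the following holds for
all $j$ except with probability $O(r^{-K})$: a walk from $B(x_j,2\sigma)$ hits
$\gamma_x$ before leaving $C_j$ with probability at least
$1-Cr^{-a\delta/2}$. The exponent $a$ does not depend on $n$.

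Condition on such a branch $\gamma_x$, and make the following trial in each
cell. Run Wilson's algorithm from a net of spacing
$\sigma'=\sigma r^{-a\delta/12}$ in $B(x_j,2\sigma)$, and then from all sites
of $B(x_j,\sigma)$. The trial fails as soon as a walk leaves $C_j$. The net
has $O(r^{a\delta/4})$ points, so its walks cause failure with probability
$O(r^{-a\delta/4})$.

Once the net has been attached, every point of $B(x_j,2\sigma)$ is within
$\sigma'$ of a tree path leading to the sink. Choose one site of this path at
each distance $\sigma',\dots,2\sigma'$ from the point. Before a walk from the
point moves a distance $4\sigma'$, its mean number of visits to the chosen
sites is at least $c$. Starting from any chosen site, the mean number is at
most $C\log r$. Hence the walk hits the tree with probability at least
$c/\log r$. A walk from $B(x_j,\sigma)$ makes at least $c\sigma/\sigma'$ such
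attempts before leaving $B(x_j,2\sigma)$. It therefore leaves without hitting
the tree with probability at most $\exp(-cr^{a\delta/12}/\log r)$. Summing
over its starting points, we find that the whole trial fails with probability
$O(r^{-a\delta/4})$.

Each trial reads only the stacks in its own cell. The trials are therefore
conditionally independent, and a successful one produces branches of the
final tree. At least $n/2$ of them fail with probability at most
$2^n(Cr^{-a\delta/4})^{n/2}$. For large $n$, both this bound and (\ref{later})
are $O(r^{-K})$. Outside these events, some cell has a successful trial and is
avoided by the later part of $\gamma_x$. Its central cube $B(x_j,\sigma)$ is
attached to $\omega$ inside the cell, which proves the claim.

These properties can be transferred to waves. Take a forest whose tree at $o$
spans $W\subset B(o,2r)$, and join a site $w\in W$ to a neighbor outside $W$.
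The result is a spanning tree in which $W$ is the set of descendants of $w$.
The forest can be recovered from this tree and $w$, and there are $O(r^3)$
choices of $w$. Forests that give irregular trees therefore have negligible
weight.

For the other forests, a) bounds the length of every path to $w$. If $W$
reaches distance $r$ from $o$, then b) applies at $w$ with $s=r/3$. Thus, apart
from forests of negligible weight,
\begin{equation}
\begin{array}{l}
\text{a wave inside }B(o,2r)\text{ lasts at most }r^{\beta+2\delta}
\text{ steps, and}\\
\text{if it reaches distance }r\text{ it contains a cube of radius }
r^{1-2\delta}.
\end{array}\label{wave}
\end{equation}
Combine the first statement with (\ref{sand}) on the event $r\le R<2r$, and
sum over dyadic multiples of $r$. For small $\delta$ this proves (\ref{mb}).
The second statement and (\ref{green}) give
\begin{equation}
\sum_{W\ni o:\ r\le\max_W|x|<2r}m_V(W)
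\le Cr^{-3+6\delta}\sum_{|x|\le2r}g(x)+O(r^{-K})\le Cr^{-1+6\delta},
\label{mass}
\end{equation}
which recovers the bound $P(R\ge r)\le r^{-1+o(1)}$ of \cite{lls}.

We now come to the main step. Let $\Lambda$ be a fixed cube of radius
$r^{1-2\delta}$ centered in $B(o,2r)$. We will show that in a stationary
configuration, outside a negligible event,
\begin{equation}
\text{there is a set }D\subset\Lambda\text{ with }b(D)\ge r^{\beta-22\delta}.
\label{slow}
\end{equation}
The idea is to protect a small cube from the fire until it is left on an
unburnt island. Set
\[
\ell=r^{1-3\delta},\qquad \sigma=\ell r^{-\delta},\qquad q=\ell r^{-9\delta}.
\]

The burning proceeds in at most $n$ stages, where $n$ is again a large
constant. Stage $i$ starts from an unburnt cube $B(a_i,\sigma)$, with $a_1$ the
center of $\Lambda$. Choose $c_i$ uniformly in $B(a_i,\sigma/2)$. Allow all
sites except those of $Q_i=B(c_i,q)$, until a round passes in which nothing
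burns. By (\ref{rule}), the unburnt set $D_i$ is then the set of descendants
of $Q_i$.

The stage succeeds if $D_i\subset B(c_i,2\ell)$. Otherwise we take for
$B(a_{i+1},\sigma)$ the first cube of that radius, in a fixed order, that is
contained in $D_i\cap B(c_i,3\ell)$. All sites become allowed after a success,
after $n$ failures, or if there is no such cube. For every outcome of the
random choices this is a rule of the kind described above. The resulting tree
is therefore uniform and independent of these choices, and we may condition
on a regular tree. For large $r$, all the cubes involved lie in $\Lambda$.

Call a site {\em long} if it has a descendant at distance greater than $\ell$.
Stage $i$ can fail only if $Q_i$ contains a long site. In that case b)
guarantees that the next cube exists.

Long sites are sparse. Every cube of radius $\sigma$ meets the grid
$\sigma\mathbb Z^3$. By b), a long site in $B(a_i,\sigma)$ therefore lies on
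the branch of a grid point $y\in B(a_i,4\ell)$, before this branch leaves
$B(y,5\ell)$. There are $O(r^{3\delta})$ such pieces of branches. By a), each
has at most $r^\delta(5\ell)^\beta$ steps and needs at least
$r^{-\delta}q^\beta$ steps to move a distance greater than $q$. It is thus
covered by $O(r^{2\delta}(\ell/q)^\beta)$ cubes of radius $q$. Given the tree
and the earlier choices, the probability that stage $i$ fails is at most
\begin{equation}
Cr^{5\delta}\Big(\frac\ell q\Big)^{\beta}\frac{q^3}{\sigma^3}
\le Cr^{8\delta}\Big(\frac q\ell\Big)^{3-\beta}\le Cr^{-\delta}.
\end{equation}
All $n$ stages fail with probability at most $(Cr^{-\delta})^n$, which is
$O(r^{-K})$ for large $n$.

After a success, the unburnt set $D=D_i$ lies in $\Lambda$, and the number of
remaining rounds is exactly $b(D)$. Since $Q_i\subset D$, the rule
(\ref{rule}) shows that $c_i$ needs at least $\lambda_{c_i}(q)$ of them. Using
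$\beta\le5/3$ we get
\[
b(D)\ge r^{-\delta}q^\beta\ge r^{\beta-22\delta},
\]
which proves (\ref{slow}).

We can now prove (\ref{ma}). Suppose that $r\le R<2r$. By (\ref{wave}), outside
a negligible event, $A$ contains a cube of radius $r^{1-2\delta}$. This cube
depends on the avalanche, but it has only $O(r^3)$ possible positions. The
final configuration $\eta'$ is stationary, so (\ref{slow}) holds for all these
positions outside a negligible event. Then (\ref{sand}) gives
$T\ge r^{\beta-22\delta}$. Taking $22\delta<\epsilon$ and summing over dyadic
multiples of $r$, we obtain (\ref{ma}).

It remains to show that the bound is attained. The weights in (ii) count all
waves and do not tell us which ones come first or last. We can force a wave to
be both first and last by placing the source at one of its extreme points. Let
$W\subset B(o,\rho)$ be a connected set whose lexicographically largest site is
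$o$, so that $W\subset\{x_1\le0\}$. We claim that
\begin{equation}
P(N=1,\ A=W)\ge c\,m(W)/\rho.\label{one}
\end{equation}

To build suitable configurations, put $\eta(o)=5$. On the rest of $W$, take a
recurrent configuration of the graph $W$ with sink $o$, and add to each height
the number of neighbors outside $W$. On $V\setminus W$, take a recurrent
configuration of that graph. There are $\kappa(W)\kappa(V\setminus W)$ choices.
For each of them, adding a grain at $o$ topples every site of $W$ once, while
the sites outside $W$ remain stable. Since $(1,0,0)$ does not topple, $o$
recovers at most five grains and $N=1$. However, the configuration need not be
recurrent in $V$.

Burn the graph $V\setminus W$, allowing at first only the sites that are not
adjacent to $W$. By (\ref{rule}), the site $(2,0,0)$ burns in this stage if its
branch avoids the neighbors of $W$. These neighbors lie in
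$\{x_1\le1\}\cap B(o,\rho+1)$. A random walk from $(2,0,0)$ reaches
$x_1=3\rho+3$ before $x_1=1$ and then escapes with probability at least
$c/\rho$. By Wilson's algorithm, $(2,0,0)$ thus burns for a fraction at least
$c/\rho$ of our choices.

For these choices, raise the heights at $(2,1,0)$ and $(1,1,0)$ to $5$, and
the height at $(1,0,0)$ to $4$. The first two sites have no neighbor in $W$,
and the third has only $o$, so the avalanche is unchanged. The new
configuration passes the burning test in $V$. The first stage above is valid
in $V$ and burns $(2,0,0)$. It is followed by $(2,1,0)$, $(1,1,0)$, $(1,0,0)$
and $o$, then by the rest of $W$, and finally by the rest of $V\setminus W$. At
most $6^3$ choices lead to the same configuration. Dividing by $\kappa(V)$ and
letting $V\uparrow\mathbb Z^3$ gives (\ref{one}).

Now take $|x|=2r$ in (\ref{green}). By (\ref{mass}) with small $\delta$, the
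sets that leave $B(o,r^{1+\epsilon}/2)$ contribute $o(1/r)$. Hence the sets
$W\ni o$ with diameter between $2r$ and $r^{1+\epsilon}$ have total weight at
least $c/r$. Each shape occurs among them $|W|\le Cr^{3+3\epsilon}$ times, and
exactly one of these translates has $o$ as its largest site. Summing
(\ref{one}) over those translates, with $\rho=r^{1+\epsilon}$, proves
(\ref{mc}).

The moment bounds (\ref{mom}) follow. We always have $R\le T$. By (\ref{ma}),
avalanches with $T\le t$ and $R\ge t^{1/\beta+\epsilon}$ therefore contribute
less than any power of $t$. The others contribute at most
$t^{(p-1)(1/\beta+\epsilon)+o(1)}$, by (\ref{mass}). For the lower bound, take
$r=t^{1/\beta-\epsilon}$. By (\ref{mb}) and (\ref{mc}), the event
$\{R\ge r,\ T\le t\}$ has probability at least $r^{-5-o(1)}$. Letting
$\epsilon\to0$ gives (\ref{mom}).

We can also bound the distribution of durations. Summing (\ref{wave}) and
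(\ref{mass}) over dyadic scales in (\ref{sand}), and using Markov's inequality,
we find
\begin{equation}
\langle T\,\mathbf 1_{R<r}\rangle\le r^{\beta-1+o(1)},\qquad
P(T>t)\le P(R\ge r)+r^{\beta-1+o(1)}/t.\label{mean}
\end{equation}
Let $y$ be any number such that $P(R\ge r)\ge r^{-y-o(1)}$. The value
$y=3-\beta$ is known to be admissible \cite{bhj,lls}, and $y=1$ is
conjectured \cite{klgp,ad}.\footnote{The value $y=1$ was announced in the first
version of Ref.~\cite{lls}, using an identity between the law of the first
wave and the weight of all waves. That identity would exclude every later wave
with more than one site. The revised version announces only improved bounds,
and we do not assume $y=1$.} From (\ref{ma}), and from (\ref{mean}) with
$r=t^{1/\beta}$, we obtain
\begin{equation}
t^{-y/\beta-o(1)}\le P(T>t)\le t^{-1/\beta+o(1)}.\label{tail}
\end{equation}
With the numerical value of $\beta$, the tail exponent lies between $0.616$
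and $0.847$.

The first bound in (\ref{mean}), applied at each dyadic scale, also gives
$P(R\ge r,\ T>R^{\beta+y-1+\epsilon})\le r^{-y-\epsilon+o(1)}$. Together with
(\ref{ma}), this shows that, conditionally on $R\ge r$,
\begin{equation}
\beta-\epsilon\le\frac{\log T}{\log R}\le\beta+y-1+\epsilon\label{typ}
\end{equation}
with probability tending to one. The known value of $y$ gives the upper bound
$2+\epsilon$. If $y=1$, a typical large avalanche has $T=R^{\beta+o(1)}$, and
$P(T>t)=t^{-1/\beta+o(1)}$. Conversely, this duration tail implies that $y=1$
is admissible, as one sees by taking $r=t^{1/\beta-\epsilon}$ in (\ref{mean}).
The conjectured exponents for the radius and for the duration are therefore
equivalent.

In conclusion, multiple topplings cannot make a three-dimensional BTW
avalanche finish faster than $R^{\beta-o(1)}$, and single-wave avalanches in
the bulk finish in time $R^{\beta+o(1)}$. The cutoff exponent is thus
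$z=\beta$, which replaces the extrapolated one-loop estimate of Ref.~\cite{dg}
by an identity for the automaton itself. Its numerical value $1.624$ lies below
Zhang's $5/3$. We have not excluded that multiple topplings slow down a
{\em typical} large avalanche within the range (\ref{typ}). Our argument uses
the Abelian property, so it does not decide whether Zhang's model has the same
exponent. The lower bound in (\ref{sand}) holds for any initial perturbation
and may be useful for other relaxation problems whose final state is known.

\end{document}
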